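# Local density of states in graphene beyond the self-consistent approximation: critical concentration and logarithmic fading of the resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The averaged local density of states at an impurity site in graphene is studied in the limit of a sharp resonance, with scattering by all impurity clusters retained. It is proved that the line shape depends on the concentration $c$ and the resonance energy $\epsilon$ only through $c/\epsilon^2$. The single-impurity Lorentzian is intact for $c\ll\epsilon^2$. In particular, it is not halved at $c\approx\pi^2\epsilon^2/|\ln\epsilon|$, contrary to the self-consistent theory. For $c\gg\epsilon^2$ the weight remaining near the resonance decreases only logarithmically with $c/\epsilon^2$, so the predicted $c^{-1/2}$ law fails as well. This slow decay comes from a singularity of the Dyson type, which is produced by fluctuations of the sublattice imbalance.

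## Introduction

An impurity state close to a van Hove singularity extends over many lattice cells. Such states overlap while the impurities are still dilute, and the spectrum is then rearranged [1,2]. In graphene the singularity is the Dirac point, next to which a strong point defect produces a narrow resonance. Tunneling spectroscopy can follow this resonance in the local density of states (LDOS). One therefore needs to know at what concentration the peak starts to change, and how fast it goes away.

Skrypnyk and Loktev [3] treated both questions by the modified propagator method, that is, with a self-consistent $T$-matrix. For the peak height relative to that of a single impurity they obtained

$$
\frac{\rho_{loc}}{\rho_{imp}}\approx\frac{\sqrt{1+8c/c_r}-1}{4c/c_r},\qquad c_r\approx\frac{\pi^2\epsilon^2}{|\ln\epsilon|}. \tag{1}
$$

Accordingly, the peak is halved at $c_r$ and then falls as $c^{-1/2}$.

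Simulations of the total density of states [4] showed that self-consistent theory becomes unreliable around the resonance, and that impurity pairs create additional maxima. Cluster effects have been examined by group expansions [5] and by a mapping to a Euclidean random matrix [6]. For vacancies, a band-center singularity $1/(E|\ln E|^x)$ was found, with $x=3/2$ in a sigma model [7] and $1\le x<2$ numerically [8]. None of these works gives a controlled result for the LDOS across the rearrangement.

Below we obtain such a result, both for the single Dirac cone of Ref. [3] and for the honeycomb lattice. The LDOS has a scaling limit in $c/\epsilon^2$, Eq. (13). It is Lorentzian when this ratio is small, Eq. (14), and fades logarithmically when it is large, Eq. (25). No class of scattering processes is discarded.

## Model

Each site of a lattice with two sublattices carries the potential $V$ with probability $c$, independently of the other sites. The host has the Bloch Hamiltonian

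$$
h(\mathbf p)=\begin{pmatrix}0&f(\mathbf p)\\ f^*(\mathbf p)&0\end{pmatrix}.
$$

We consider two hosts, with $n_v$ Dirac cones.

- For $n_v=1$, $f=p_x+ip_y$ on a square Brillouin zone, and we put $\mathbf K=0$.
- For $n_v=2$, the host is the honeycomb lattice with nearest-neighbor hopping. It has nodes at $\pm\mathbf K$, and the axes are chosen so that $f(\mathbf K+\mathbf q)=q_x+iq_y+O(q^2)$. For cell vectors $\mathbf R$, the factor $e^{i\mathbf K\mathbf R}$ runs over the cube roots of unity.

The velocity is unity and the cell area is $4\pi/n_v$. In these units the diagonal element of $g(z)=(z-H_0)^{-1}$ has, for both hosts, the standard form

$$
g_0(z)=z\ln(-z^2)+bz+o(z),\qquad \operatorname{Im}z\ge0, \tag{2}
$$

with a real constant $b$.

Angular brackets denote the disorder average. The trace norm and the Hilbert–Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. The constant $C$ may change from line to line.

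## Single impurity problem

The resonance energy solves $1/V=\operatorname{Re}g_0(\epsilon)$. By electron–hole symmetry we may take $\epsilon>0$. Put

$$
L=\ln\frac1\epsilon,\qquad \Gamma=\frac{\pi\epsilon}{2L},\qquad z=\epsilon+\Gamma\zeta=\epsilon k,\qquad k=1+\frac{\pi\zeta}{2L},
$$

where $\zeta=x+iy$ and $y>0$. As $\epsilon\to0$, Eq. (2) gives

$$
1/V-g_0(z)=\pi\epsilon\,[\zeta+i+o(1)]. \tag{3}
$$

The LDOS at the impurity site is thus a Lorentzian of half-width $\Gamma$ and height $\rho_{imp}=1/(\pi^2V^2\epsilon)$. The parameter $y$ is the energy resolution in units of $\Gamma$, and it may be arbitrarily small.

## Finite impurity concentration

Let the impurities occupy a large disc $\Omega$. Their number is $N$, its mean is $\bar N$, and $P$ projects on their sites. The Dyson equation gives the exact relation

$$
P(z-H)^{-1}P=\frac{T}{V^2}-\frac1V,\qquad T^{-1}=\frac1V-Pg(z)P .
$$

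With $m=T^{-1}/\pi\epsilon$, the averaged LDOS at an impurity site, at resolution $y\Gamma$, is

$$
\frac{\rho_{loc}}{\rho_{imp}}=-\operatorname{Im}\Phi(\zeta),\qquad \Phi=\lim_{\Omega\to\infty}\frac{\langle\operatorname{tr}m^{-1}\rangle}{\bar N}. \tag{4}
$$

For a single impurity, $\Phi\to1/(\zeta+i)$.

We use a standard stability estimate. If $\operatorname{Im}M\ge y$, $\operatorname{Im}M'\ge y$ and $M-M'=X+Y$, then

$$
|\operatorname{tr}M^{-1}-\operatorname{tr}M'^{-1}|\le\frac2y\operatorname{rank}X+\frac{\|Y\|_1}{y^2}. \tag{5}
$$

Indeed, the difference of the inverses is $-M^{-1}(X+Y)M'^{-1}$ and has norm at most $2/y$. Its trace over the range of $M^{-1}X$ gives the first term, and only $Y$ contributes on the orthogonal complement. In particular, deleting one row and the corresponding column changes the trace by at most $5/y$. To see this, compare $M$ with the direct sum of its minor and $iy$.

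We now introduce the continuum counterpart of $m$, measuring lengths in units of $1/\epsilon$. Put

$$
\nu=c/\epsilon^2,\qquad n=n_v\nu/4\pi .
$$

Take Poisson points $\mathbf r_j$ with density $n$ on each sublattice $\alpha_j=1,2$. They carry independent phases $\theta_j$, which are uniform on $\{0,\pm2\pi/3\}$ for $n_v=2$ and zero for $n_v=1$. Let $h_0(\mathbf q)$ be the Bloch matrix with $f=q_x+iq_y$. For a function $\varphi$ of energy, define

$$
\mathcal K^{(1)}_{ij}[\varphi]=4\pi e^{i(\theta_i-\theta_j)}\int\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf q(\mathbf r_i-\mathbf r_j)}\,\varphi(h_0(\mathbf q))_{\alpha_i\alpha_j}.
$$

For one cone put $\mathcal K=\mathcal K^{(1)}$. For two cones put $\mathcal K=(\mathcal K^{(1)}+\mathcal K^{(1)T})/2$, the transposed term being the second valley.

The matrix $\mathcal K$ is a superposition of positive rank-one matrices with weights $\varphi(\pm|\mathbf q|)$. It is therefore positive for $\varphi\ge0$, and its diagonal equals $\int\varphi(\lambda)|\lambda|d\lambda$. Denote its off-diagonal part by $\mathcal K^\circ$. The triangle inequality and the Plancherel formula give

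$$
\|\mathcal K[\varphi]\|_1\le N\!\int|\varphi||\lambda|\,d\lambda,\qquad
\langle\|\mathcal K^\circ[\varphi]\|_2^2\rangle\le C\bar N\nu\!\int|\varphi|^2|\lambda|\,d\lambda. \tag{6}
$$

Fix a smooth even function $0\le\chi\le1$, equal to one on $[-1,1]$ and to zero outside $[-2,2]$. Put

$$
\varphi_{k,\Lambda}(\lambda)=\frac{\chi(\lambda/\Lambda)}{k-\lambda},\qquad |k|\le2,\quad\Lambda\ge4 .
$$

For $\Lambda'>\Lambda$, split $\varphi_{k,\Lambda'}-\varphi_{k,\Lambda}$ into smooth dyadic shells. The shell $|\mathbf q|\sim q_*$ has a kernel bounded by $Cq_*(1+q_*r)^{-3}$, so the whole kernel is bounded by $Cr^{-1}(1+\Lambda r)^{-2}$. A trace norm does not exceed the sum of the moduli of the entries. Hence

$$
\langle\|\mathcal K^\circ[\varphi_{k,\Lambda'}-\varphi_{k,\Lambda}]\|_1\rangle\le C\bar N\nu/\Lambda. \tag{7}
$$

For $\operatorname{Im}w=y>0$ and $\operatorname{Im}k>0$, define

$$
F(w,k;\Lambda,n)=\lim_{\Omega\to\infty}\frac1{\bar N}\Big\langle\operatorname{tr}\big(w-\mathcal K[\varphi_{k,\Lambda}]/\pi\big)^{-1}\Big\rangle. \tag{8}
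$$

The matrix in parentheses has imaginary part at least $y$. The limit exists because the kernel is integrable: cutting $\Omega$ into large independent squares costs an arbitrarily small trace norm per point. The function $F$ is analytic in $w$ and $k$, and $|F|\le1/y$.

The main difficulty is that the kernel becomes long-ranged as $k$ approaches the real axis. It is removed by the following observation. A dilation of the points gives the exact identity

$$
F(w,sk;\Lambda,n)=s^{-1}F(w/s,k;\Lambda/s,n/s^2),\qquad s>0. \tag{9}
$$

The right side is Lipschitz in $s$, uniformly in $\operatorname{Im}k$:

- By Eq. (5), $|\partial_wF|\le1/y^2$.
- By Eqs. (5) and (6), $|\Lambda\partial_\Lambda F|\le C\Lambda/y^2$.
- Each added point changes the trace by at most $5/y$. Thus $|\partial_n(nF)|\le5/y$ and $|n\partial_nF|\le6/y$.

Since $F$ is analytic in $k$, its derivative along a ray is its complex derivative. Therefore

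$$
|k\,\partial_kF|\le C\left(\frac1y+\frac{|w|+\Lambda}{y^2}\right) \tag{10}
$$

at every density, and $F$ has a boundary value at $k=1$.

Let $\gamma_\Lambda(k)$ be the diagonal of $\mathcal K[\varphi_{k,\Lambda}]$. It differs from $k\ln(-k^2)$ by a function analytic in $|k|<\Lambda$, and $\gamma_\Lambda(1)=-i\pi-2\ln\Lambda+O(1)$. From now on we choose

$$
w=\zeta+\operatorname{Re}\gamma_\Lambda(1)/\pi ,
$$

so that the matrix in Eq. (8) has the diagonal $\zeta+i$ at $k=1$. By Eqs. (5) and (7), the limit

$$
\Phi_\nu(\zeta)=\lim_{\Lambda\to\infty}F(w,1;\Lambda,n) \tag{11}
$$

exists, and

$$
|\Phi_\nu(\zeta)-F(w,1;\Lambda,n)|\le\frac{C\nu}{\Lambda y^2}. \tag{12}
$$

The function $\Phi_\nu$ is analytic, with $\operatorname{Im}\Phi_\nu\le0$ and $|\Phi_\nu|\le1/y$. Hence $\Phi_\nu(\zeta)=\int\mu_\nu(dx)/(\zeta-x)$ for a positive measure $\mu_\nu$, which is the limiting line shape.

## Scaling of the line shape

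We next compare the lattice with the continuum. In this section and the next, $\zeta$ lies in a compact subset of the upper half-plane and $\nu\le\nu_0$. Constants may depend on this set and on $\nu_0$.

*Lower bound on the damping.* We have $\operatorname{Im}m=(y/2L)Pgg^\dagger P$. Since $H_0$ is bounded, this is at least $1/CL$. A better bound holds on isolated impurities, by which we mean those with no neighbor within $3\ell$, where $\ell=\epsilon^{-1/2}$.

For a vector $u$ supported on isolated impurities, take the trial function

$$
\phi(\mathbf R)=\sum_ju_je^{i\mathbf K(\mathbf R-\mathbf R_j)}\Big[1-\frac{\ln(1+|\mathbf R-\mathbf R_j|)}{\ln\ell}\Big]_+ ,
$$

with each term placed on the sublattice of its impurity. The terms have disjoint supports. Since $|f(\mathbf K+\mathbf q)|\le C|\mathbf q|$, the discrete Dirichlet form of the envelope bounds $\|H_0\phi\|^2$ by $C\|u\|^2/\ln\ell$. Also $|z|^2\|\phi\|^2\le C\epsilon\|u\|^2$. Then

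$$
\|u\|^2=(u,\phi)\le\|g^\dagger u\|\,\|(z-H_0)\phi\|
$$

gives $\|g^\dagger u\|^2\ge L\|u\|^2/C$. Thus $\operatorname{Im}m\ge1/C$ on such vectors.

The mean fraction of non-isolated impurities is $O(c\ell^2)=O(\epsilon)$. By the minimax principle, at most that fraction of the eigenvalues of $\operatorname{Im}m$ lies below $1/C$. Add to $m$ the projector on their eigenvectors, multiplied by $i/C$. This changes $\Phi$ by $O(\epsilon L)$ and makes Eq. (5) applicable with a lower bound independent of $\epsilon$.

*Lattice corrections.* Subtract from $(z-h(\mathbf p))^{-1}$ the resolvents of the linearized cones, each multiplied by $\chi(|\mathbf q|/q_0)$ with a small fixed $q_0$. The subtracted terms contribute exactly $-\mathcal K[\varphi_{k,q_0/\epsilon}]/\pi$ to $m$, evaluated at $\mathbf r_j=\epsilon\mathbf R_j$ and $\theta_j=\mathbf K\mathbf R_j$.

Call the remainder $\eta_z(\mathbf p)$. By the resolvent identity it is $O(L^2)$ within a distance $4\epsilon$ of a node and $O(1)$ elsewhere. It converges pointwise away from the nodes as $\epsilon\to0$, and hence converges in mean square. The tail $\sum_{|\mathbf R|>d}\|\eta_z(\mathbf R)\|^2$ is therefore uniformly small for large $d$ and small $\epsilon$.

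Compare $m$ with $w-\mathcal K[\varphi_{k,\Lambda}]/\pi$ on the same points.

- The diagonals differ by $o(1)$, by Eq. (3).
- The entries between impurities closer than $d$ form a matrix of mean rank $O(cd^2\bar N)$.
- Among the other entries, those due to $\eta_z$ have a mean squared Hilbert–Schmidt norm at most $C\bar N\nu$ times the tail above. Their trace norm is controlled by $\|Y\|_1\le\sqrt N\|Y\|_2$.
- The rest comes from $\varphi_{k,q_0/\epsilon}-\varphi_{k,\Lambda}$ and obeys Eq. (7). That bound also holds on the lattice, because the kernel has a decreasing integrable majorant.

*Positions.* Group the cells in triples carrying the three phases, or use single cells for $n_v=1$. Move each Poisson point to the site of its group that has the same sublattice and phase. The occupation numbers are then independent Poisson variables with mean $c$. They can be coupled to the actual occupations so that only a fraction $O(c)$ of the impurities differs.

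The displacements are $O(\epsilon)$. They change each vector in the rank-one decomposition of $\mathcal K$ by a relative amount $O(\epsilon\Lambda)$. The resulting trace norm is $O(\epsilon\Lambda^2L)N$.

Collecting these estimates in Eq. (5), we compare $\Phi$ with $F(w,k;\Lambda,n)$. Equation (10) allows us to replace $k$ by $1$. Taking $\epsilon\to0$, then $d\to\infty$, and finally $\Lambda\to\infty$, we obtain

$$
\boxed{\ \lim_{\epsilon\to0}\ \sup_{0<\nu\le\nu_0}|\Phi(\zeta)-\Phi_\nu(\zeta)|=0\ }\tag{13}
$$

for every $\nu_0$. Thus, for each host, the line shape depends only on $c/\epsilon^2$.

## Rearrangement of resonance peak

Let $\nu$ be small, and take $\Lambda=4$ and $k=1+i\delta$. The matrix in Eq. (8) is $m_0-X$, where $m_0=\zeta+i+O(\delta)$ is a number and $X$ has zero diagonal. We have the identity

$$
\operatorname{tr}(m_0-X)^{-1}-\frac N{m_0}=\frac{\operatorname{tr}[X(m_0-X)^{-1}X]}{m_0^2}.
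$$

The right side is at most $\|X\|_2^2/y^3$ in modulus. By Eq. (6), its average is $O(\bar N\nu/\delta)$.

Returning to $k=1$ costs $O(\delta)$ by Eq. (10), and removing the cutoff costs $O(\nu)$ by Eq. (12). The choice $\delta=\sqrt\nu$ gives

$$
\boxed{\ \Big|\Phi_\nu(\zeta)-\frac1{\zeta+i}\Big|\le C\sqrt\nu\ }.\tag{14}
$$

Since Eq. (13) is uniform down to $\nu=0$, the LDOS tends to the single-impurity Lorentzian whenever $c/\epsilon^2\to0$.

At any fixed ratio $c/c_r$ we have $\nu=\pi^2c/(c_rL)\to0$. The height at the resonance energy therefore tends to its single-impurity value $1/(1+y)$.

In the same limit the modified propagator method reduces to

$$
\Phi^{-1}=\zeta+i-2(c/c_r)\Phi .
$$

This reproduces Eq. (1) at $\zeta=0$, and it predicts a strictly smaller height than $1/(1+y)$ at every resolution. The suppression of the peak at $c_r$ is thus an artifact of that method.

## Remnant of resonance peak

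Now let $\nu$ be large. Constants below are independent of $\nu$, $y$ and $t$. The weight within about $y$ linewidths of the resonance is

$$
W_\nu(y)=-y\operatorname{Im}\Phi_\nu(iy)=\int\frac{y^2}{x^2+y^2}\,\mu_\nu(dx).
$$

For $1\le y\le\nu$ we make four replacements in $\Phi_\nu(iy)$. Each costs at most $C\ln\nu/y^2$.

1. Set $\Lambda=\nu$, using Eq. (12).
2. Move $k$ to $1+i/\nu$, using Eq. (10).
3. Replace $w$ by $iy$ and $\varphi_{k,\Lambda}$ by $-\chi(\lambda/\Lambda)/\lambda$. Here $|w-iy|\le C\ln\nu$, and Eq. (6) involves $|k|\int\chi(\lambda/\Lambda)|k-\lambda|^{-1}d\lambda\le C\ln\nu$.
4. Remove the cutoff, using Eq. (7) at $k=0$.

The remaining Hermitian matrix connects only opposite sublattices. The Fourier transform of $1/(q_x+iq_y)$ is $i/2\pi\xi$, where $\xi$ is the complex coordinate. After rescaling to unit density on each sublattice, the off-diagonal block of this matrix is $(2\sqrt n/\pi)D$, where

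$$
D=\begin{cases}Z,&n_v=1,\\ \operatorname{Re}Z,&n_v=2,\end{cases}\qquad Z_{ij}=\frac{i\,e^{i(\theta_i-\theta_j)}}{\xi_i-\xi_j}. \tag{15}
$$

Rows and columns belong to different sublattices, and the real part is taken entrywise.

Equations (6) and (7) give $\langle\|D\|_1\rangle\le C|\Omega|$. They also show that $D$ is approximated, in trace norm per point, by matrices with smooth symbols cut off at both large and small $|\lambda|$. Its singular values $s$ therefore have a limiting averaged distribution $\mathcal P$, and

$$
W_\nu(y)=\int\frac{\mathcal P(ds)}{1+e^{2t}s^2}+O\Big(\frac{\ln\nu}y\Big),\qquad e^t=\frac{2\sqrt n}{\pi y}. \tag{16}
$$

It remains to count the small singular values. Put

$$
\mathcal N(t)=\mathcal P([0,e^{-t}]),\qquad I(t)=\int_0^t\mathcal N(t')\,dt',\qquad t\ge2 .
$$

*Coulomb gas representation.* Let $Q=\sum_j\ln^+(e^ts_j)$, where $\ln^+=\max(\ln,0)$. We have

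$$
\ln^+(e^ts)=t+\ln^+s-\min\big(t,\ln^+(1/s)\big),\qquad \sum_j\ln^+s_j\le\|D\|_1 .
$$

Hence, as $\Omega\to\infty$,

$$
\langle Q\rangle/|\Omega|=t-I(t)+O(1). \tag{17}
$$

The product of the $l$ largest singular values is the operator norm of the matrix of $l\times l$ minors. It lies between the largest modulus of such a minor and $2^N$ times that modulus. Maximizing over $l$ gives

$$
0\le Q-\max_S\Big[\frac t2|S|+\ln|\det D_S|\Big]\le N\ln2. \tag{18}
$$

Here $S$ runs over neutral subsets, meaning those with equally many points on the two sublattices.

Assign charges $e_j=\pm1$ to the sublattices. Cauchy's determinant formula has the classical Coulomb gas form [9]

$$
|\det Z_S|=e^{-U(S)},\qquad U(S)=-\sum_{i<j\in S}e_ie_j\ln|\xi_i-\xi_j|. \tag{19}
$$

*Upper bound on $I$.* Tile the plane by squares of side $t$. In each square inside $\Omega$, discard the surplus points of the majority sublattice, choosing them without regard to position. Discard all points of the boundary squares. Let $S$ be the set that remains.

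A square retains $l$ points of each sign, with $t^2-t\le\langle l\rangle\le t^2$. Given $l$, these points are independent and uniform. The mean interaction between different squares vanishes by neutrality. The mean energy within a square is

$$
-[l(l-1)-l^2](\ln t+\text{const})=l(\ln t+\text{const}).
$$

For one cone, Eqs. (18) and (19) now give $\langle Q\rangle\ge|\Omega|(t-\ln t-C)$ for large $\Omega$.

For two cones, rotate the entire configuration, together with $S$, by an angle $\vartheta$ about the center of $\Omega$. The law of the points is unchanged, while $Z$ is multiplied by $e^{-i\vartheta}$. Moreover,

$$
|\det\operatorname{Re}(e^{-i\vartheta}Z_S)|=2^{-|S|/2}\,|\det(\bar Z_S+e^{-2i\vartheta}Z_S)|,
$$

where the bar denotes entrywise conjugation. The last determinant is a polynomial in $e^{-2i\vartheta}$. By Jensen's formula, the angular mean of the logarithm of its modulus is at least $\ln|\det Z_S|$. The same bound on $\langle Q\rangle$ follows. Thus $I(t)\le\ln t+C$ for both hosts.

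*Lower bound on $I$.* We use Onsager's smearing of charges [10]. Let $\omega_j$ be the Gaussian with Fourier transform $\exp(-4^jq^2/2)$, and put $\sigma_j=\sum_ie_i\omega_j(\mathbf r-\mathbf r_i)$. Let $\sigma_S$ be the part of $\sigma_0$ that belongs to $S$.

For neutral $S$, the energy $U(S)$ differs from the field energy $(4\pi)^{-1}\int|\nabla\phi_S|^2$, where $-\Delta\phi_S=2\pi\sigma_S$, by at most

$$
E_0=CN+\sum_{i<j}\big|\ln r_{ij}-(\omega_0*\omega_0*\ln)(r_{ij})\big| .
$$

The sum runs over all pairs, so $E_0$ does not depend on $S$. The summand is integrable over the plane, so $\langle E_0\rangle\le C|\Omega|$. Completing the square, we find for any decaying Lipschitz function $\psi$ with square-integrable gradient

$$
U(S)\ge\int\sigma_S\psi-\frac1{4\pi}\int|\nabla\psi|^2-E_0. \tag{20}
$$

For two cones, the Laplace expansion of $\det(Z_S+\bar Z_S)$ consists of at most $2^{|S|}$ terms $\pm\det Z_{S'}\det\bar Z_{S\setminus S'}$ with $S'$ neutral. Apply Eq. (20) to both factors, with $\psi/2$ in place of $\psi$. For either host we obtain

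$$
\ln|\det D_S|\le-\frac1{n_v}\Big[\int\sigma_S\psi-\frac1{4\pi}\int|\nabla\psi|^2\Big]+2E_0+CN .
$$

If $|\psi|\le t/2$, then $t|S|/2-n_v^{-1}\int\sigma_S\psi$ cannot decrease when a point is added to $S$. Equation (18) therefore yields

$$
Q\le\frac t2N-\frac{J[\psi]}{n_v}+2E_0+CN,\qquad J[\psi]=\int\sigma_0\psi-\frac1{4\pi}\int|\nabla\psi|^2. \tag{21}
$$

We construct $\psi$ scale by scale, in the spirit of Ref. [11]. Let $2^M\le t<2^{M+1}$. For $1\le j\le M$, let $\psi_j$ be the decaying solution of $-\Delta\psi_j=2\pi(\sigma_{j-1}-\sigma_j)$. Explicitly,

$$
\psi_j=\sum_ie_i\,v\big((\mathbf r-\mathbf r_i)/2^j\big),\qquad \hat v(\mathbf q)=\frac{2\pi}{q^2}\big(e^{-q^2/8}-e^{-q^2/2}\big),
$$

and $v$ is smooth and rapidly decreasing. For $\psi_*=\sum_j\psi_j$, the Plancherel formula and $\langle|\sum_ie_ie^{i\mathbf q\mathbf r_i}|^2\rangle=2|\Omega|$ give

$$
\langle J[\psi_*]\rangle=|\Omega|\int_0^\infty\frac{dq}q\big(e^{-q^2}-e^{-4^Mq^2}\big)=|\Omega|M\ln2. \tag{22}
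$$

To obtain a bounded function, truncate $\psi_j$ at $\pm a_j$, where $a_j=(t/8)2^{-(M-j)/2}$. Let $\psi$ be the sum of the truncated functions. Then $|\psi|\le\sum_ja_j<t/2$.

The removed parts $\beta_j$ satisfy $|\beta_j|\le|\psi_j|$ and $|\nabla\beta_j|\le|\nabla\psi_j||\psi_j|/a_j$. The moment formulas for Poisson sums give

$$
\int\langle\psi_j^2\rangle\le C4^j|\Omega|,\qquad
\int\langle\psi_j^4\rangle\le C16^j|\Omega|,\qquad
\int\langle|\nabla\psi_j|^4\rangle\le C|\Omega|,\qquad
\int\langle\sigma_M^2\rangle\le C4^{-M}|\Omega| .
$$

By the Cauchy–Schwarz inequality,

$$
\int\langle|\nabla\beta_j|^2\rangle\le C4^j|\Omega|/a_j^2\le C2^{j-M}|\Omega| .
$$

For $\beta=\sum_j\beta_j$, the triangle inequality gives $\int\langle|\nabla\beta|^2\rangle\le C|\Omega|$ and $\int\langle\beta^2\rangle\le C4^M|\Omega|$. Since $-\Delta\psi_*=2\pi(\sigma_0-\sigma_M)$, we have

$$
J[\psi]=J[\psi_*]-\int\sigma_M\beta-\frac1{4\pi}\int|\nabla\beta|^2 .
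$$

Both corrections have mean $O(|\Omega|)$. Thus $\langle J[\psi]\rangle\ge|\Omega|(\ln t-C)$.

Inserting this in Eqs. (21) and (17), and recalling the upper bound, we arrive at

$$
\boxed{\ \frac{\ln t}{n_v}-C\le I(t)\le\ln t+C\ }.\tag{23}
$$

*Weight of the peak.* The function $\mathcal N$ is nonincreasing. Hence, for $t'>t$,

$$
\mathcal N(t')\le\frac{I(t')-I(t)}{t'-t}\le\mathcal N(t).
$$

For one cone, take $t'$ to be a large fixed multiple of $t$. For two cones, take $t'$ to be a large multiple of $t^2$, and use also $t\mathcal N(t)\le I(t)$. This gives

$$
\frac1{Ct}\le\mathcal N(t)\le\frac Ct\quad(n_v=1),\qquad
\frac1{Ct^2}\le\mathcal N(t)\le\frac{C\ln t}t\quad(n_v=2). \tag{24}
$$

The integral in Eq. (16) lies between $\mathcal N(t)/2$ and $\mathcal N(t/2)+e^{-t}$. For $\ln^4\nu\le y\le\nu^{1/3}$, the parameter $t$ is of order $\ln\nu$, and the error in Eq. (16) is $O(\ln^{-3}\nu)$. In this range of $y$, and for all sufficiently large $\nu$,

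$$
\boxed{\ \begin{aligned}
\frac1{C\ln\nu}&\le W_\nu(y)\le\frac C{\ln\nu}&&\text{(single cone)},\\[2pt]
\frac1{C\ln^2\nu}&\le W_\nu(y)\le\frac{C\ln\ln\nu}{\ln\nu}&&\text{(honeycomb lattice)}.
\end{aligned}\ }\tag{25}
$$

Two consequences follow.

First, $W_\nu(y)$ increases with $y$, so the height at the resonance energy tends to zero as $\nu\to\infty$ at any fixed resolution. Combined with Eqs. (13) and (14), this shows that the first halving of the height occurs between two fixed positive multiples of $\epsilon^2$. The multiples depend on the host and on the resolution, but not on $\epsilon$.

Second, the LDOS averaged over $y=\ln^4\nu$ linewidths equals $\rho_{imp}W_\nu(y)/y\ge\rho_{imp}/(C\ln^6\nu)$. Its maximum at any finer resolution is at least as large. The peak therefore decreases more slowly than any power of $c/\epsilon^2$, in contrast to Eq. (1).

## Discussion

The overlap argument of Ref. [3] suggested the scale $\epsilon^2$, and our results show that it holds without a logarithmic factor.

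The origin of that factor in $c_r$ can be understood as follows. Self-consistency sums the second-order effect of a neighbor, proportional to $1/r^2$, over all distances below $1/\epsilon$. Such a neighbor is present only with probability of order $\nu$, and its effect on the trace is bounded however close it is. The second-order sum misses this saturation.

A Cauchy law at low density was obtained earlier for a three-dimensional Euclidean matrix by assuming asymptotic freeness [12]. Equations (9) and (10) make such an assumption unnecessary here.

The slow fading also has a simple interpretation. A region containing $t^2$ impurities has a surplus of about $t$ on one sublattice, and the surplus supplies a fraction $1/t$ of levels that stay exponentially close to the center of the impurity band. Bounded weights similar to our $\psi$ are used to count exponentially small singular values of the semiclassical $\bar\partial$ operator [13].

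Equation (23) fixes the exponent of this singularity for both hosts. A density of singular values proportional to $1/(s|\ln s|^x)$ would give $I\propto t^{2-x}$ for $1<x<2$, and a bounded $I$ for $x>2$. Only $x=2$ is possible. The $s^{-1/2}$ law proposed in Ref. [6] is also excluded in the dilute limit. The form $1/(E\ln^2E)$ was proposed on other grounds for unitary scatterers in $d$-wave superconductors [14]. References [7,8,15] let the energy vanish at a fixed vacancy concentration. That order of limits differs from ours, and we do not settle it.

Several limitations remain.

- The results are asymptotic, with $\epsilon\to0$ taken before $\nu\to\infty$. The constants have not been optimized, and $\Phi_\nu$ is not given in closed form.
- They concern the averaged LDOS at a positive resolution, and do not cover the antiresonance.
- For a single cone, Eq. (23) is sharp up to a bounded term. For the honeycomb lattice it only confines the coefficient of $\ln t$ to $[1/2,1]$, which causes the gap in the second line of Eq. (25).

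## Conclusion

The LDOS at an impurity site in graphene is rearranged at a concentration of order $\epsilon^2$, parametrically above the self-consistent estimate. Well below this concentration the resonance keeps its single-impurity shape, and across it the shape is a function of $c/\epsilon^2$ alone. Far above it, a narrow remnant of the peak persists, with a weight that decreases only logarithmically.
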